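# A short proof of Ganguly's bound for high frequency moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** For fixed $p>2$, Ganguly showed that the $p$-th frequency moment of a turnstile stream can be $(1\pm\varepsilon)$-approximated using $O(n^{1-2/p}(\varepsilon^{-2}+\varepsilon^{-4/p}\log n))$ words and $O(\log^2 n)$ update time. Previous proofs construct nearly unbiased estimators of the individual powers $|x_i|^p$. We show that this is unnecessary. In the recursive estimator of Braverman and Ostrovsky, each estimation error is multiplied by a random sign that is independent of it, so even biased errors cancel. This gives a complete proof in about two pages, using only second moments and pairwise independent hashing.

## 1. Introduction

A vector $x\in\mathbb Z^n$, with $n\ge2$, starts at zero and receives $m$ updates. An update $(i,v)$ adds an integer $v$ with $|v|\le M$ to $x_i$. Fix a real $p>2$ and write

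$$F(x)=\sum_i|x_i|^p .$$

A word has $O(\log(nmM))$ bits, and arithmetic on words takes constant time. Implicit constants may depend on $p$. We give a new proof of the main theorem of [9].

**Theorem 1 (Ganguly).** *For every $0<\varepsilon\le1$, there is a one-pass randomized algorithm whose output differs from $F(x)$ by less than $\varepsilon F(x)$ with probability at least $3/4$. (If $x=0$, it outputs $0$.) It uses*

$$O\big(n^{1-2/p}\varepsilon^{-2}+n^{1-2/p}\varepsilon^{-4/p}\log n\big)$$

*words, including its random bits, and $O(\log^2 n)$ time per update.*

### Previous work

Alon, Matias and Szegedy [1] posed the problem. Indyk and Woodruff [11] obtained the optimal exponent $1-2/p$ by combining subsampling with CountSketch [6].

Several simple algorithms followed, but they do not reach Theorem 1. Precision sampling [3] uses $O(n^{1-2/p}\varepsilon^{-2-4/p}\log n)$ words. The recursive sketch of Braverman and Ostrovsky [5] has the same dependence on $\varepsilon$. Andoni's max-stable sketch [2] gives a constant-factor approximation.

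The space bound of Theorem 1 is due to Ganguly [8, 9]. For linear sketches it matches the lower bound of [4] for constant $\varepsilon$, and that of [12] for small $\varepsilon$. The proof in [9] estimates each sampled $|x_i|^p$ almost without bias, using Taylor polynomials averaged over an error-correcting code. It must also control collisions between heavy coordinates, coordinates near sampling thresholds, and covariances between estimates.

Ganguly and Woodruff [10] extended the bound to small failure probabilities. They replace the Taylor estimator by one based on roots of unity, and retain the thresholds and the collision analysis.

Most recently, Woodruff, Xie and Zhou [13, Appendix B] gave a simple algorithm that removes bias by telescoping over accuracies. It uses $O(n^{1-2/p}\varepsilon^{-2}\log^2n\log^2(1/\varepsilon))$ bits on polynomially bounded streams. This is weaker than Theorem 1, which gives $O(n^{1-2/p}(\varepsilon^{-2}\log n+\varepsilon^{-4/p}\log^2n))$ bits there.

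### What is new

Our contribution is the proof. We use the estimator of Braverman and Ostrovsky [5], which rests on the following identity. If $x'$ keeps a random half of the coordinates of $x$, then

$$F(x)=2F(x')+\sum_i s_i|x_i|^p,$$

where $s_i=-1$ if coordinate $i$ is kept and $s_i=+1$ otherwise. One estimates $F(x')$ recursively, and replaces each $|x_i|^p$ in the sum by an approximation.

The analysis in [5, Lemma 3.8] uses the random signs to cancel the small coordinates, which are omitted from the sum. It adds up the errors on the remaining coordinates in absolute value, and so needs each of them to relative accuracy $\varepsilon$. We make two observations.

1. **The signs cancel all the errors.** It is therefore enough to approximate the vector $(|x_i|^p)_i$ to within $O(\varepsilon F(x))$ in the *Euclidean* norm, with any bias and any correlations. For example, if $x$ has $\varepsilon^{-2}$ equal nonzero entries, then constant-factor estimates of them suffice.

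2. **This weaker guarantee is easy to obtain.** It needs one CountSketch and one additional row (Lemma 2). Their sizes are the two terms in the space bound.

The resulting proof needs no unbiased estimators of powers, no collision analysis, no analysis of sampling probabilities near thresholds, and no preliminary norm estimate. As in [9], the tables shrink geometrically with the depth of subsampling. Here this happens because we halve the dimension exactly.

### Conventions

Write $[d]=\{0,\dots,d-1\}$. Absolute values and powers of vectors are taken coordinatewise.

A *hash function* is a random function whose values are uniform and pairwise independent. Different hash functions are always chosen independently. The only result we quote is a standard construction [7]: if $\alpha,\beta$ are independent and uniform in $[2^{u+v}]$, then

$$i\mapsto\big\lfloor\big((\alpha i+\beta)\bmod 2^{u+v}\big)/2^u\big\rfloor$$

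is a hash function from $[2^u]$ to $[2^v]$. When $u+v=O(\log n)$, it takes $O(1)$ words to store and $O(1)$ time to evaluate.

## 2. Approximating $|z|^p$ in the Euclidean norm

Let $z\in\mathbb R^d$. A CountSketch *row* of width $B$ [6] consists of hash functions $h:[d]\to[B]$ and $\sigma:[d]\to\{\pm1\}$, and the counters

$$c_q=\sum_{j:\,h(j)=q}\sigma(j)z_j,\qquad q\in[B].$$

Its *reading* at coordinate $i$ is $r_i=|c_{h(i)}|$. By the triangle inequality,

$$\big|r_i-|z_i|\big|\le\Big|\sum_{j\ne i}\mathbf 1_{h(j)=h(i)}\,\sigma(j)z_j\Big|.$$

Square and take expectations. The cross terms vanish, and Hölder's inequality gives

$$\mathbb E\big[(r_i-|z_i|)^2\big]\le\frac{\|z\|_2^2}{B}\le\frac{d^{1-2/p}\,\|z\|_p^2}{B}.\tag{1}$$

**The sketch.** Given a positive integer $k$ and a positive odd integer $R$, we store the following rows, with all widths rounded up to powers of two:

- $R$ *coarse* rows of width $16\,d^{1-2/p}k^{2/p}$. Let $a_i$ be the median of their readings at $i$.
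- One *fine* row of width $d^{1-2/p}k$. Let $b_i$ be its reading at $i$.

Let $H$ consist of the $\min(k,d)$ indices with the largest $a_i$, with ties broken by index. The output of the sketch is the vector $w$ given by

$$w_i=\begin{cases}\min(b_i,\,2a_i)&\text{if } i\in H,\\ 0&\text{otherwise.}\end{cases}$$

**Lemma 2.** *Let $C=(3^p+36^p+64^p)^{1/2}$. For every $z\in\mathbb R^d$ there is an event $G$, determined by $z$ and the hash functions of the sketch, such that*

$$\Pr[G^c]\le d\,2^{-R}\qquad\text{and}\qquad\mathbb E\Big[\mathbf 1_G\,\big\|w^p-|z|^p\big\|_2\Big]\le\frac{C\,F(z)}{\sqrt k}.$$

*Proof.* If $z=0$ then $w=0$, and there is nothing to prove. Otherwise, by scaling, assume that $F(z)=1$. Put $t_i=|z_i|$ and $T=k^{-1/p}$. Let $G$ be the event that $|a_i-t_i|\le T$ for every $i$.

By (1) and Markov's inequality, each coarse reading at $i$ differs from $t_i$ by more than $T$ with probability at most $1/16$. For the median to do so, more than half of the $R$ independent readings must do so. This has probability at most $2^R16^{-R/2}=2^{-R}$. Hence $\Pr[G^c]\le d\,2^{-R}$.

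We now bound the error deterministically on $G$.

*Small coordinates: $t_i\le3T$.* Here $w_i\le2a_i\le8T$. At most $k$ entries of $w$ are nonzero, so

$$\sum_{i\text{ small}}(w_i^p-t_i^p)^2\le\sum_{i\text{ small}}\big(w_i^{2p}+t_i^{2p}\big)\le k(8T)^{2p}+(3T)^p\sum_it_i^p=\frac{64^p+3^p}{k}.$$

*Large coordinates: $t_i>3T$.* Here $a_i>2T$, so every $j$ with $a_j\ge a_i$ has $t_j>T$. Since $\sum_jt_j^p=1=kT^p$, there are fewer than $k$ such indices $j$. Thus $i\in H$.

Also $|a_i-t_i|\le t_i/3$, so $t_i\le2a_i\le3t_i$. Truncating $b_i$ at $2a_i$ therefore gives

$$|w_i-t_i|\le|b_i-t_i|\qquad\text{and}\qquad w_i\le3t_i.$$

By the mean value theorem,

$$(w_i^p-t_i^p)^2\le p^2(3t_i)^{2p-2}(b_i-t_i)^2\le36^p\,t_i^p\,(b_i-t_i)^2.$$

The last step uses $p\le2^p$, $t_i\le1$ and $2p-2\ge p$.

Combining the two cases, we always have

$$\mathbf 1_G\,\|w^p-t^p\|_2^2\le\frac{64^p+3^p}{k}+36^p\sum_it_i^p(b_i-t_i)^2 .$$

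By (1), $\mathbb E[(b_i-t_i)^2]\le1/k$. So the right side has expectation at most $C^2/k$, and the lemma follows by Cauchy–Schwarz. ∎

## 3. Proof of Theorem 1

Pad $x$ with zeros so that $n=2^L$; this at most doubles $n$. We may assume $\varepsilon\ge n^{-1/p}$. Otherwise $n\le n^{1-2/p}\varepsilon^{-2}$, and we can store $x$ itself.

### Halving

We define vectors $x^{(\ell)}$ of dimension $n_\ell=n/2^\ell$, starting with $x^{(0)}=x$. For $0\le\ell<L$, choose a hash function $g_\ell:[n_\ell/2]\to\{0,1\}$ and keep one coordinate from each consecutive pair:

$$x^{(\ell+1)}_j=x^{(\ell)}_{2j+g_\ell(j)}.$$

Set $s^{(\ell)}_i=-1$ if coordinate $i$ of $x^{(\ell)}$ is kept, and $s^{(\ell)}_i=+1$ otherwise. Then

$$F(x^{(\ell)})-2F(x^{(\ell+1)})=\big\langle s^{(\ell)},|x^{(\ell)}|^p\big\rangle.\tag{2}$$

Multiplying by $2^\ell$ and summing gives

$$F(x)=2^LF(x^{(L)})+\sum_{\ell<L}2^\ell\big\langle s^{(\ell)},|x^{(\ell)}|^p\big\rangle.\tag{3}$$

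For any fixed vector $y$, we have $\langle s^{(\ell)},y\rangle=\sum_js^{(\ell)}_{2j}(y_{2j}-y_{2j+1})$. The signs $s^{(\ell)}_{2j}$ are uniform and pairwise independent, so

$$\mathbb E\langle s^{(\ell)},y\rangle=0,\qquad\mathbb E\big|\langle s^{(\ell)},y\rangle\big|\le\Big(\sum_j(y_{2j}-y_{2j+1})^2\Big)^{1/2}\le\sqrt2\,\|y\|_2.\tag{4}$$

Since $g_\ell$ is independent of $x^{(\ell)}$, the right side of (2) has mean zero. Hence, for every $\ell$,

$$\mathbb E\big[2^\ell F(x^{(\ell)})\big]=F(x).\tag{5}$$

### The algorithm

Set

$$K=\lceil48C/\varepsilon\rceil,\qquad k_\ell=K^2(\ell+1)^4,\qquad R=2L+5.$$

For each $\ell<L$, maintain the sketch of Section 2 for $x^{(\ell)}$, with $d=n_\ell$, $k=k_\ell$ and this value of $R$. Store the single coordinate of $x^{(L)}$ exactly.

At the end of the stream, let $w^{(\ell)}$ be the output of sketch $\ell$. Substitute it for $|x^{(\ell)}|$ in (3), and return

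$$\widehat F=2^LF(x^{(L)})+\sum_{\ell<L}2^\ell\big\langle s^{(\ell)},(w^{(\ell)})^p\big\rangle.\tag{6}$$

### Accuracy

If $x=0$ then $\widehat F=0$, so assume $x\ne0$. Put $e^{(\ell)}=(w^{(\ell)})^p-|x^{(\ell)}|^p$. Subtracting (3) from (6) gives

$$\widehat F-F(x)=\sum_{\ell<L}2^\ell\big\langle s^{(\ell)},e^{(\ell)}\big\rangle.\tag{7}$$

Let $G_\ell$ be the event of Lemma 2 at level $\ell$, and let $G=\bigcap_{\ell<L}G_\ell$. The hash functions of sketch $\ell$ are independent of $x^{(\ell)}$, so the lemma applies conditionally on $x^{(\ell)}$. In particular,

$$\Pr[G^c]\le\sum_{\ell<L}n_\ell\,2^{-R}\le2n\,2^{-R}\le\frac1{16}.$$

The event $G_\ell$ and the vector $e^{(\ell)}$ are determined by $g_0,\dots,g_{\ell-1}$ and the hash functions of sketch $\ell$. **They are therefore jointly independent of the signs $s^{(\ell)}$**, which depend only on $g_\ell$. Averaging first over $g_\ell$ by (4), then over sketch $\ell$ by Lemma 2, and finally over $x^{(\ell)}$ by (5), we get

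$$\begin{aligned}
2^\ell\,\mathbb E\Big[\mathbf 1_{G_\ell}\big|\langle s^{(\ell)},e^{(\ell)}\rangle\big|\Big]
&\le\sqrt2\cdot2^\ell\,\mathbb E\big[\mathbf 1_{G_\ell}\|e^{(\ell)}\|_2\big]\\
&\le\frac{\sqrt2\,C}{\sqrt{k_\ell}}\,\mathbb E\big[2^\ell F(x^{(\ell)})\big]
=\frac{\sqrt2\,C\,F(x)}{K(\ell+1)^2}.
\end{aligned}$$

Now sum over $\ell$. Since $\mathbf 1_G\le\mathbf 1_{G_\ell}$ and $\sum_{\ell\ge0}(\ell+1)^{-2}<2$, equation (7) yields

$$\mathbb E\big[\mathbf 1_G\,|\widehat F-F(x)|\big]\le\frac{3C}{K}F(x)\le\frac{\varepsilon}{16}F(x).$$

By Markov's inequality,

$$\Pr\Big[|\widehat F-F(x)|\ge\frac\varepsilon2F(x)\Big]\le\Pr[G^c]+\frac18<\frac14.\tag{8}$$

### Space

Every counter is an integer of absolute value at most $mM$, so it fits in a word. Since $\varepsilon\ge n^{-1/p}$, all widths are $n^{O(1)}$, and each hash function takes $O(1)$ words. Level $\ell$, including its hash functions, therefore uses

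$$O\Big(n_\ell^{1-2/p}\big(k_\ell+R\,k_\ell^{2/p}\big)\Big)=O\bigg(\frac{(\ell+1)^4}{2^{\ell(1-2/p)}}\;n^{1-2/p}\big(\varepsilon^{-2}+\varepsilon^{-4/p}\log n\big)\bigg)$$

words. Because $p>2$, the series $\sum_{\ell\ge0}(\ell+1)^42^{-\ell(1-2/p)}$ converges. This gives the claimed bound.

Decoding fits in the same space. At level $\ell$, compute the $a_i$ one at a time and retain the indices of the $k_\ell$ largest. This takes $O(k_\ell+R)$ words.

### Update time

An update $(i,v)$ to $x^{(\ell)}$ changes one counter in each of the $R+1$ rows of that level. If $g_\ell(\lfloor i/2\rfloor)=i\bmod2$, we pass the update $(\lfloor i/2\rfloor,v)$ to level $\ell+1$. Otherwise we stop. The worst-case time is $O(LR)=O(\log^2n)$.

### Rounding

The stream is processed in exact integer arithmetic. Rounding is needed only in the final evaluation of (6), when $p$ is not an integer.

That expression is a linear combination of $p$-th powers of integers between $0$ and $mM$. The absolute values of its coefficients sum to $(L+1)n$. Evaluate each nonzero power to additive error $\varepsilon/(2(L+1)n)$, which requires numbers of $O(\log(nmM))$ bits. The total rounding error is at most $\varepsilon/2\le\varepsilon F(x)/2$, since a nonzero integer vector has $F(x)\ge1$.

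Together with (8), this proves Theorem 1. ∎

**Remark.** Two further properties follow at once. By (4) and (7), the estimator (6) is exactly unbiased, whatever the bias of the vectors $(w^{(\ell)})^p$. Also, an update reaches level $\ell$ with probability $2^{-\ell}$, so the expected time for each update is $O(\log n)$.
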